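\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\FS}{\mathrm{FS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

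\title[Einstein metrics on linear circle quotients]
{Einstein metrics on linear circle quotients of products of two spheres: existence and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 57R22, 57R65, 58D27}
\keywords{Einstein metric, circle action, orbit manifold, sphere bundle, Kerr--NUT--de Sitter metric, moduli space}

\begin{document}

\begin{abstract}
We prove that the orbit manifold of every free linear circle action with nonzero weights on $S^{2m-1}\times S^{2n-1}$, $m,n\ge2$, carries an Einstein metric of positive scalar curvature. The metric is given by a closed formula whose parameters minimize an explicit function of $m+n$ variables. Its volume is comparable to the reciprocal of the largest weight, and its cohomogeneity is $m+n-2$ when the weights have distinct absolute values. There are two main applications. Over any Fano K\"ahler--Einstein manifold, the sphere bundle of any sum of nontrivial powers of a root of the canonical bundle is Einstein. On every quotient of $S^3\times S^{2n-1}$ as above, the moduli space of Einstein metrics has infinitely many components.
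\end{abstract}

\maketitle

\section{Introduction}

Circle quotients of products of two spheres have supplied many of the basic examples in the theory of Einstein manifolds. Wang and Ziller \cite{WZ} found homogeneous Einstein metrics on circle bundles over products of complex projective spaces, and used them to show that an Einstein moduli space can have infinitely many components. Among the seven-dimensional members of this family, Kreck and Stolz \cite{KS} discovered homogeneous Einstein manifolds that are homeomorphic but not diffeomorphic. The first irregular Sasaki--Einstein metrics \cite{GMSW} also live on such quotients.

Shen and Su \cite{SS} recently classified, up to PL homeomorphism, the linear circle quotients of a product of two odd spheres of the same dimension. Their classification allows arbitrary weights. Its application to Einstein geometry is confined to the two-parameter Wang--Ziller subfamily, which raises the question whether the other quotients are Einstein at all.

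We answer this question for all nonzero weights, and for spheres of possibly different dimensions. Let $m,n\ge2$, $a\in\Z^m$ and $b\in\Z^n$. Let $S^1$ act on $S^{2m-1}\times S^{2n-1}\subset\C^m\times\C^n$ by
\begin{equation}\label{eq:action}
\lambda\cdot(z,w)=(\lambda^{a_1}z_1,\dots,\lambda^{a_m}z_m,\ \lambda^{b_1}w_1,\dots,\lambda^{b_n}w_n).
\end{equation}
This action is free exactly when $\gcd(a_i,b_j)=1$ for all $i,j$. The orbit manifold $M_{a,b}$ is then simply connected, has dimension $2m+2n-3$, and has $H^2(M_{a,b};\Z)\cong\Z$. The torus $\T=T^{m+n}/S^1$ acts effectively on it.

\begin{remark}
For nonzero weights, the earlier constructions of Einstein metrics on $M_{a,b}$ known to us are of three kinds.
\begin{enumerate}[label=(\alph*)]
\item If the weights are constant on each factor, there is the homogeneous metric of \cite{WZ}.
\item If the weights are \emph{balanced}, meaning that $\sum|a_i|=\sum|b_j|$, then $M_{a,b}$ is the link of a toric Calabi--Yau cone. It is Sasaki--Einstein by the theorem of Futaki, Ono and Wang \cite{FOW}.
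\item If one factor is $S^3$, Einstein metrics have been extracted from the Kerr--de Sitter black holes. This was done for $a=(1,1)$ in \cite{HSY,GLPP}. Cveti\v c, L\"u, Page and Pope \cite{CLPP} treated more general weights, in both the Sasakian and the non-Sasakian case. See also \cite{Chen}.
\end{enumerate}
For $m,n\ge3$, the weights covered by these results lie in finitely many hyperplanes.
\end{remark}

The main theorem removes these restrictions.

\begin{theorem}\label{thm:main}
Let $m,n\ge2$ and $D=2m+2n-3$. Suppose that the action \eqref{eq:action} is free and that no weight is zero. Then $M_{a,b}$ carries a $\T$-invariant metric $g$ with
\[
\Ric(g)=(D-1)g.
\]
This metric has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a constant $C$, depending only on $m$ and $n$, such that
\[
C^{-1}\le \Vol(M_{a,b},g)\cdot\max_{i,j}\{|a_i|,|b_j|\}\le C.
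\]
\item If the $m+n$ weights have distinct absolute values, then $\T$ is the identity component of the isometry group, so $g$ has cohomogeneity $(D-1)/2$.
\item If the weights are balanced, then $g$ is Sasakian.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lerman's description of toric contact manifolds \cite{Ler1,Ler2}, the theorem covers all closed simply connected toric Sasakian manifolds with $b_2=1$, with no condition on the first Chern class. If the sum of all the weights is odd, then $M_{a,b}$ is not spin and has no Sasaki--Einstein metric. In the balanced case existence is not new, but our proof gives the metric by a formula.
\end{remark}

The construction works for real weights, and also when one sphere has even dimension. This leads to Einstein metrics on sphere bundles of arbitrary rank.

\begin{theorem}\label{thm:bundles}
Let $X$ be a compact K\"ahler--Einstein manifold of positive scalar curvature, and let $L$ be a complex line bundle with $c_1(X)=I\,c_1(L)$ for an integer $I>0$. Let
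\[
E=L^{q_1}\oplus\dots\oplus L^{q_l}\oplus\R^k,\qquad q_j\in\Z\setminus\{0\},\quad 2l+k\ge3.
\]
The sphere bundle $S(E)$ carries an Einstein metric of positive scalar curvature in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k=0$;
\item $k>0$ and $|q_1|+\dots+|q_l|<I$.
\end{enumerate}
\end{theorem}

The case $l=k=1$ is due to Page, B\'erard-Bergery and Page--Pope \cite{Page,BB,PP}, and the case $l=1<k$ to L\"u, Page and Pope \cite{LPP}. For $k=0$, the result is in \cite{WZ} when the $q_j$ are equal, in \cite{HSY,GLPP} when $X=\CP^1$, and in the work of Chen \cite{Chen} when $l=2$.

\begin{remark}
If a free action has a zero weight, say $a_1=0$, then all $b_j=\pm1$, and $M_{a,b}$ is a sphere bundle over $\CP^{n-1}$. Theorem~\ref{thm:bundles} applies to it when $\sum|a_i|<n$. We do not decide the remaining case $a_1=0$, $\sum|a_i|\ge n$, except when $n=2$, where it follows from the next theorem after interchanging the factors.
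\end{remark}

The volume estimate can be combined with surgery theory. It shows that a phenomenon found for $S^2\times S^{2n-1}$ in \cite{WZ}, and for the homogeneous quotients of $S^3\times S^5$ in \cite{KS}, occurs throughout the family with a factor $S^3$.

\begin{theorem}\label{thm:moduli}
Let $M_{a,b}$ be the orbit manifold of a free action \eqref{eq:action} on $S^3\times S^{2n-1}$, with $n\ge2$ and $a_1a_2\ne0$. Then $M_{a,b}$ carries a sequence of unit-volume Einstein metrics whose Einstein constants are positive and tend to zero. In particular, its moduli space of Einstein metrics has infinitely many connected components.
\end{theorem}

For the family of Shen and Su we obtain the following, with zero weights allowed.

\begin{corollary}\label{cor:homotopy}
If $m=n\ge3$, every orbit manifold $M_{a,b}$ is homotopy equivalent to infinitely many pairwise non-homeomorphic closed Einstein manifolds of positive scalar curvature.
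\end{corollary}

For generic parameters our metrics are locally Kerr--NUT--de Sitter metrics. These local solutions were found by Chen, L\"u and Pope \cite{CLP}, and we take the computation of their curvature from Hamamoto, Houri, Oota and Yasui \cite{HHOY}. The idea of reading off the weights from a linear relation among degenerating Killing fields is that of \cite{CLPP}. What has to be proved is that the local solutions close up smoothly, and that they do so for prescribed weights.

The first point is handled by writing the metric as a contour integral on the product of spheres itself. The integral remains smooth where the separating coordinates break down, including at parameter values where they do not exist at all. The second point rests on the observation that the weights are, up to scale, the \emph{gradient} of the function
\begin{equation}\label{eq:Phi-intro}
\Phi(x,y)=\frac1{2\pi i}\int_{\Re\tau=\sigma}
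\frac{\tau\,d\tau}{\prod_{i}(\tau-x_i^2)\prod_{j}(y_j^2-\tau)},
\qquad \max_i x_i^2<\sigma<\min_j y_j^2,
\end{equation}
of the parameters. This function is positive and blows up at the boundary of its domain. For positive weights with $\sum a_i<\sum b_j$, the function $\Phi+b\cdot y-a\cdot x$ therefore has a minimum on the cone $|x_i|<y_j$, and the minimum gives the Einstein metric. If $\sum a_i>\sum b_j$ we interchange the spheres, and the balanced case is a limit. This minimization plays a role similar to that of volume minimization in Sasakian geometry \cite{MSY}, although the function is a different one.

Section~\ref{sec:transverse} introduces the contour integral and proves that it defines a metric. Section~\ref{sec:potential} studies $\Phi$ and imposes the Einstein equation. In Section~\ref{sec:main} we solve for the weights and prove Theorem~\ref{thm:main}. Sphere bundles are treated in Section~\ref{sec:bundles}, and the topological applications in Section~\ref{sec:moduli}.

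\section{Transverse metrics on a product of spheres}\label{sec:transverse}

Fix $m,n\ge2$ and put $N=m+n-2$. We treat both parities at once, using an index $\eps\in\{0,1\}$. Write $\zeta=(z,w)\in\C^{m+n}$, and set
\[
P_0=S^{2m-1}\times S^{2n-1},\qquad
P_1=\{\zeta\in P_0:\zeta_1\in\R\}=S^{2m-2}\times S^{2n-1}.
\]
Let $D=\dim P_\eps-1=2N+1-\eps$. Put $u_k=|\zeta_k|^2$ and $\phi_k=\arg\zeta_k$. The one-forms $u_k\,d\phi_k=\Im(\bar\zeta_k\,d\zeta_k)$ are smooth. We identify $T\in\R^{m+n}$ with the vector field $\sum T_k\partial_{\phi_k}$, which is tangent to $P_1$ if $T_1=0$.

Suppose that $T$ is tangent to $P_\eps$ and vanishes nowhere. A \emph{transverse metric for $T$} is a smooth, $T$-invariant, positive semidefinite symmetric $2$-tensor on $P_\eps$ whose kernel is $\R T$ at every point. We call it \emph{Einstein} if the induced metrics on the local leaf spaces satisfy $\Ric=(D-1)g$. If $T$ generates a free circle action, this is the same as an Einstein metric on the orbit manifold with that constant.

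\subsection{The contour integral}

Our parameter spaces are
\[
\cP_0=\{r=(x,y)\in\R^m\times\R^n:\ |x_i|<y_j\text{ for all }i,j\},\qquad
\cP_1=\{r\in\cP_0:x_1=0\}.
\]
For $r\in\cP_0$ put $\gamma_k=r_k^2$, and write $\gamma=(\alpha,\beta)$, so that $\alpha_i=x_i^2$ and $\beta_j=y_j^2$. Let $\alpha_-,\alpha_+$ be the smallest and largest of the $\alpha_i$, and define $\beta_\pm$ in the same way. Then $\alpha_+<\beta_-$. Set
\[
K=[0,\alpha_+]\cup[\beta_-,\beta_+],\qquad
A(t)=\prod_i(t-\alpha_i),\qquad B(t)=\prod_j(\beta_j-t).
\]
To a point of $P_0$ we attach the rational functions
\[
U(t)=\sum_i\frac{|z_i|^2}{t-\alpha_i},\qquad
V(t)=\sum_j\frac{|w_j|^2}{\beta_j-t}.
\]
The zeros and poles of $U$ lie in $[\alpha_-,\alpha_+]$, and those of $V$ lie in $[\beta_-,\beta_+]$.

Call a function $J$ \emph{admissible} if it is holomorphic near $K$, positive on $[0,\alpha_+]$, negative on $[\beta_-,\beta_+]$, and real on the real axis. Given such a function, define positive smooth functions on $P_0$ by
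\[
h_i=\frac{V(\alpha_i)}{J(\alpha_i)}\quad(1\le i\le m),\qquad
h_{m+j}=-\frac{U(\beta_j)}{J(\beta_j)}\quad(1\le j\le n),
\]
and put
\[
\ell_k=h_ku_k,\qquad
W(t)=\frac{U(t)V(t)}{J(t)},\qquad
\Theta(t)=\sum_k\frac{r_k\,\ell_k\,d\phi_k}{t-\gamma_k}.
\]
Let $\Gamma$ be the positively oriented boundary of a small neighborhood of $K$ on whose closure $J$ has no zeros. Our basic object is
\begin{equation}\label{eq:metric}
g=\sum_k\bigl|d(\sqrt{h_k}\,\zeta_k)\bigr|^2
-\frac1{2\pi i}\oint_\Gamma\left(\frac{(dW(t))^2}{4W(t)}+\frac{\Theta(t)^2}{t\,W(t)}\right)dt.
\end{equation}
Here $dW(t)$ is the differential on $P_0$ at fixed $t$, and squares of one-forms are symmetric squares. We also put
\begin{equation}\label{eq:T}
T_k=r_kJ(\gamma_k).
\end{equation}
The last $n$ entries of $T$ are nonzero, so the vector field $T$ has no zeros.

The function $W$ has neither zeros nor poles on $\Gamma$. Hence $g$ is a smooth real symmetric tensor on all of $P_0$, and it depends continuously on $r$ and $J$ in the $C^\infty$ topology. It is invariant under $T^{m+n}$. If all $x_i$ are equal it is $U(m)$-invariant, and if all $y_j$ are equal it is $U(n)$-invariant.

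\subsection{Separation of variables}

Call $r\in\cP_\eps$ \emph{generic} if the $\gamma_k$ are distinct and, when $\eps=0$, nonzero. Fix such an $r$ and work on the dense open set $P_\eps^\circ$ where all $\zeta_k\ne0$. Put
\[
p=(-1)^{n-1}ABUV,\qquad F=(-1)^{n-1}ABJ,
\]
so that $W=p/F$. The function $p$ is a monic polynomial of degree $N$. Its roots $\xi_1<\dots<\xi_N$ are the $m-1$ zeros of $U$, which strictly interlace the $\alpha_i$, and the $n-1$ zeros of $V$, which strictly interlace the $\beta_j$. They are the classical sphero-conal coordinates on the product of the two open simplices in which $u$ varies. The function $W$ has a simple pole at each $\gamma_k$, and
\begin{equation}\label{eq:residue}
\operatorname{Res}_{\gamma_k}W=\frac{p(\gamma_k)}{F'(\gamma_k)}=\ell_k.
\end{equation}
Introduce the locally defined functions
\[
\psi_l=(-1)^l\sum_{k>\eps}\frac{\gamma_k^{N-l}}{r_kF'(\gamma_k)}\,\phi_k
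\qquad(0\le l\le N-\eps).
\]
With $e_l$ the $l$th elementary symmetric polynomial, put
\[
\theta_\mu=\sum_{l=0}^{N-1}e_l(\xi_1,\dots,\widehat{\xi_\mu},\dots,\xi_N)\,d\psi_l\quad(1\le\mu\le N),
\qquad
\theta_0=\sum_{l=0}^Ne_l(\xi_1,\dots,\xi_N)\,d\psi_l.
\]
The form $\theta_0$ is used only when $\eps=0$.

\begin{lemma}\label{lem:separation}
Let $r\in\cP_\eps$ be generic. On $P_\eps^\circ$ the functions $(\xi,\psi)$ are coordinates on the local leaf spaces of $T$, and
\begin{equation}\label{eq:KN}
g=-\sum_{\mu=1}^N\left(\frac{p'(\xi_\mu)}{4F(\xi_\mu)}\,d\xi_\mu^2
+\frac{F(\xi_\mu)}{\xi_\mu\,p'(\xi_\mu)}\,\theta_\mu^2\right)
-\frac{F(0)}{p(0)}\,\theta_0^2,
\end{equation}
where the last term is omitted if $\eps=1$. This expression is positive definite in $(\xi,\psi)$.
\end{lemma}

\begin{proof}
The linear map $(\phi_k)_{k>\eps}\mapsto\psi$ is given by a Vandermonde matrix with rescaled rows and columns. It is therefore onto and has a one-dimensional kernel. Moreover
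\[
d\psi_l(T)=\pm\sum_k\frac{\gamma_k^{N-l}}{(AB)'(\gamma_k)}=0,
\]
because $AB$ has degree $N+2$. When $\eps=1$, the term $k=1$ may be included in this sum since $\gamma_1=0$ and $l<N$. This proves the first assertion.

Expanding $tp(t)/(t-\xi_\mu)$ in powers of $t$ and using \eqref{eq:residue}, we get
\begin{equation}\label{eq:theta}
\theta_\mu=\sum_{k>\eps}\frac{\gamma_k\,p(\gamma_k)}{(\gamma_k-\xi_\mu)\,r_kF'(\gamma_k)}\,d\phi_k=-\Theta(\xi_\mu).
\end{equation}
If $\eps=0$, this also holds for $\mu=0$, with $\xi_0=0$.

Now evaluate \eqref{eq:metric} by residues. All poles are simple. The residue at $\gamma_k$ is
\[
\frac{d\ell_k^2}{4\ell_k}+\ell_k\,d\phi_k^2=\bigl|d(\sqrt{h_k}\,\zeta_k)\bigr|^2.
\]
This remains true for $\eps=k=1$, because then $\Theta^2/(tW)$ is regular at $\gamma_1=0$, while $d\phi_1=0$ on $P_1^\circ$. These residues cancel the first sum in \eqref{eq:metric}. Differentiating $W(\xi_\mu)=0$ gives $dW(t)|_{t=\xi_\mu}=-W'(\xi_\mu)\,d\xi_\mu$. So the residue at $\xi_\mu$ is
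\[
\frac{W'(\xi_\mu)}4\,d\xi_\mu^2+\frac{\theta_\mu^2}{\xi_\mu W'(\xi_\mu)}.
\]
If $\eps=0$ there is one more residue, $\theta_0^2/W(0)$, at the origin. Since $W'(\xi_\mu)=p'(\xi_\mu)/F(\xi_\mu)$, we obtain \eqref{eq:KN}.

At a zero of $U$ we have $U'<0$, $V>0$ and $J>0$. At a zero of $V$ we have $V'>0$, $U>0$ and $J<0$. In both cases $W'(\xi_\mu)<0$. If $\eps=0$, then $U(0)<0$, $V(0)>0$ and $J(0)>0$, so $W(0)<0$. Thus \eqref{eq:KN} is a positive combination of squares. The forms $\theta_\mu$ are linearly independent, because the polynomials $tp(t)/(t-\xi_\mu)$ are.
\end{proof}

\subsection{Nondegeneracy}

Let $\cR$ be the absolute value of the resultant of the polynomials $AU$ and $BV$. In terms of their roots,
\[
\cR=\prod_{\mu<m\le\mu'}(\xi_{\mu'}-\xi_\mu)\ \ge\ (\beta_--\alpha_+)^{(m-1)(n-1)}>0.
\]
It is defined and continuous on all of $\cP_0\times P_0$. Let $\Omega$ be the volume form of the product of the unit round metrics on $P_0$.

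\begin{proposition}\label{prop:transverse}
For every $r\in\cP_\eps$ and every admissible $J$, the tensor \eqref{eq:metric} is a transverse metric on $P_\eps$ for the vector field \eqref{eq:T}. On $P_0$ its transverse volume density is
\begin{equation}\label{eq:density}
\vol_g=\frac{\sqrt{J(0)}}{\prod_k|J(\gamma_k)|}\cdot
\frac{\cR}{\prod_{i,j}(\beta_j-\alpha_i)}\;|\iota_T\Omega|.
\end{equation}
\end{proposition}

\begin{proof}
First let $\eps=0$, let $r$ be generic, and work on $P_0^\circ$. Write $\Delta$ for the absolute value of the Vandermonde determinant of a list of numbers. If $q$ is a monic polynomial with simple roots $c_1,\dots,c_d$, the coefficient matrix of the polynomials $q(t)/(t-c_i)$ has determinant $\pm\Delta(c)$. Taking $q=tp$ gives
\[
|\theta_0\wedge\dots\wedge\theta_N|=\xi_1\cdots\xi_N\,\Delta(\xi)\,|d\psi|.
\]
Since $|p(0)|=\xi_1\cdots\xi_N$, formula \eqref{eq:KN} yields
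\begin{equation}\label{eq:density1}
\vol_g=2^{-N}\sqrt{|F(0)|}\;\Delta(\xi)\,|d\xi\,d\psi|,
\qquad \sqrt{|F(0)|}=\sqrt{J(0)}\,\prod_k|r_k|.
\end{equation}

The linear map $(u_i)\mapsto AU=\sum u_iA/(t-\alpha_i)$ has determinant $\pm\Delta(\alpha)$, and the leading coefficient of its value is $\sum u_i$. Computing Lebesgue measure on the space of monic polynomials in two ways, we find
\[
\Delta(\xi_1,\dots,\xi_{m-1})\,|d\xi_1\cdots d\xi_{m-1}|=\Delta(\alpha)\,|du_2\cdots du_m|.
\]
The same argument applies to the second sphere. Hence
\[
\Delta(\xi)\,|d\xi|=\cR\,\Delta(\alpha)\Delta(\beta)\,|du|,
\]
where $du$ omits $du_1$ and $du_{m+1}$. In this notation $|\Omega|=2^{-N}|du\,d\phi|$.

The density $|d\psi|$ is a constant multiple of $|\iota_Td\phi|$. Evaluate both on the vectors $\partial_{\phi_k}$, $k\ge2$. The second gives $|T_1|$. The first gives
\[
\frac{\Delta(\gamma_2,\dots,\gamma_{m+n})}{\prod_{k\ge2}|T_k\,(AB)'(\gamma_k)|}
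=\frac{|T_1|}{\Delta(\gamma)\prod_k|T_k|},
\]
because $\prod_k|(AB)'(\gamma_k)|=\Delta(\gamma)^2$. Substituting in \eqref{eq:density1}, and using
$\Delta(\gamma)=\Delta(\alpha)\Delta(\beta)\prod(\beta_j-\alpha_i)$, we obtain \eqref{eq:density}.

Now let $r\in\cP_0$ be arbitrary. The function $J$ remains admissible for nearby parameters, and generic parameters are dense. By continuity, the relations $g\ge0$, $g(T,\cdot)=0$ and \eqref{eq:density} hold for $r$ at every point of $P_0$. The right side of \eqref{eq:density} is nowhere zero, so the kernel of $g$ is exactly $\R T$. Finally, if $r\in\cP_1$, then $T$ is tangent to $P_1$, and the restriction of $g$ to $P_1$ again has kernel $\R T$.
\end{proof}

\section{The potential and the Einstein equation}\label{sec:potential}

We now choose $J$. For $r\in\cP_\eps$ and $\alpha_+<\sigma<\beta_-$, define the \emph{potential}
\begin{equation}\label{eq:Phi}
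\Phi(r)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{\tau^{s}\,d\tau}{A(\tau)B(\tau)},
\qquad s=1+\frac\eps2.
\end{equation}
It does not depend on $\sigma$, and for $\eps=0$ it is \eqref{eq:Phi-intro}. Write $\langle\,\cdot\,\rangle$ for the average over $P_\eps$, and put
\[
\bar\alpha=\sum_i\alpha_i|z_i|^2,\qquad \bar\beta=\sum_j\beta_j|w_j|^2,\qquad \delta=\beta_--\alpha_+.
\]

\begin{lemma}\label{lem:positive}
With $e=m-\eps/2$, we have
\begin{equation}\label{eq:average}
\Phi=\frac{\Gamma(e+n-2)}{\Gamma(e)\Gamma(n)}
\left\langle\frac{(e-1)\bar\beta+(n-1)\bar\alpha}{(\bar\beta-\bar\alpha)^{e+n-1}}\right\rangle.
\end{equation}
In particular $\Phi>0$. On bounded subsets of $\cP_\eps$, we have $\Phi\to\infty$ uniformly as $\delta\to0$.
\end{lemma}

\begin{proof}
If $c_1,\dots,c_d$ have positive real parts, the average of $(\sum c_iv_i^2)^{-d/2}$ over the unit sphere of $\R^d$ is $\prod c_i^{-1/2}$. This follows by computing a Gaussian integral in polar coordinates. Hence, on the line $\Re\tau=\sigma$,
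\[
\frac{\tau^{s-1}}{A(\tau)B(\tau)}=\bigl\langle(\tau-\bar\alpha)^{-e}(\bar\beta-\tau)^{-n}\bigr\rangle.
\]
For any $c>0$, closing the contour to the right gives
\begin{equation}\label{eq:line}
\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{d\tau}{(\tau-\bar\alpha)^{c}(\bar\beta-\tau)^n}
=\frac{\Gamma(c+n-1)}{\Gamma(c)\Gamma(n)}\,(\bar\beta-\bar\alpha)^{1-c-n}.
\end{equation}
Write $\tau=(\tau-\bar\alpha)+\bar\alpha$ and apply this with $c=e-1$ and $c=e$. The result is \eqref{eq:average}.

The numerator in \eqref{eq:average} is at least $(e-1)(\bar\beta-\bar\alpha)$, where $e\ge3/2$. Also $e+n-2=(D-1)/2$. Choose $i>\eps$ and $j$ with $\alpha_i=\alpha_+$ and $\beta_j=\beta_-$. Let $\rho$ be the distance in $P_\eps$ to the two-torus $\{|z_i|=|w_j|=1\}$. On a bounded set of parameters, $\bar\beta-\bar\alpha\le\delta+C\rho^2$, and so
\[
\Phi\ge C^{-1}\bigl\langle(\delta+C\rho^2)^{-(D-1)/2}\bigr\rangle.
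\]
The torus has codimension $D-1$, so the right side diverges as $\delta\to0$.
\end{proof}

For $\Re t\ne\sigma$ put
\begin{equation}\label{eq:J}
J(t)=\frac1{2\pi i\,\Phi}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{\tau^{s}\,d\tau}{A(\tau)B(\tau)(\tau-t)}.
\end{equation}

\begin{lemma}\label{lem:J}
The function \eqref{eq:J} has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is admissible.
\item The vector \eqref{eq:T} is $T=\frac12\nabla\log\Phi$, the gradient being taken on $\cP_\eps$.
\item There is a real monic polynomial $F_1$ of degree $N+1$, divisible by $A$, such that
\[
(-1)^{n-1}A(t)B(t)J(t)=
\begin{cases}
F_1(t),&\Re t<\sigma,\\
F_1(t)+(-1)^n\,t^{s}/\Phi,&\Re t>\sigma.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\le t<\sigma$, then $\Phi J(t)$ is the potential of the list obtained by adjoining $t$ to the $\alpha_i$. If $t>\sigma$, then $-\Phi J(t)$ is the potential obtained by adjoining $t$ to the $\beta_j$. Both are positive by Lemma~\ref{lem:positive}. Since $J(\bar t)=\overline{J(t)}$, this proves (i).

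Differentiation under the integral sign gives $\partial\Phi/\partial\gamma_k=\Phi J(\gamma_k)$ for $k>\eps$. This proves (ii).

For $\Re t<\sigma$, the line in \eqref{eq:Phi} and \eqref{eq:J} can be replaced by a clockwise loop around $[\beta_-,\beta_+]$. So on this half-plane $J$ agrees with a rational function $J_1$ such that $BJ_1$ is a polynomial and $J_1(t)=-t^{-1}+O(t^{-2})$ at infinity. Thus $F_1=(-1)^{n-1}ABJ_1$ is a monic polynomial of degree $m+n-1$, divisible by $A$. Moving the line of integration across $t$ shows that $J=J_1-t^s/(\Phi AB)$ for $\sigma<\Re t<\beta_-$. By analytic continuation this holds on the whole right half-plane, which proves (iii).
\end{proof}

We quote the following local result.

\begin{theorem}[\cite{CLP,HHOY}]\label{thm:KN}
Let $F_1$ be a real monic polynomial of degree $N+1$, with $F_1(0)=0$ if $\eps=1$. Consider a metric of the form \eqref{eq:KN}, where $p(t)=\prod_\mu(t-\xi_\mu)$ and the $\xi_\mu$ are positive and distinct. Suppose that $F(0)=F_1(0)$ and that
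\[
F(\xi_\mu)=F_1(\xi_\mu)+\kappa_\mu\,\xi_\mu^{1+\eps/2}
\]
for constants $\kappa_1,\dots,\kappa_N$. Then $\Ric(g)=(D-1)g$.
\end{theorem}

Indeed, the substitution $x_\mu=\sqrt{\xi_\mu}$, $X_\mu=-F(\xi_\mu)/\xi_\mu$, $(-1)^Nc=-F(0)$ turns \eqref{eq:KN} into the metric (1.1) or (1.2) of \cite{HHOY}, in the notation of that paper. The functions $X_\mu$ then have the form (1.5) or (1.6) there, with leading coefficient $c_{2N}=-1$. The Ricci tensor is computed in Sections 2.1 and 3.1 of \cite{HHOY}.

\begin{proposition}\label{prop:Einstein}
For every $r\in\cP_\eps$, the tensor defined by \eqref{eq:metric} and \eqref{eq:J} is a transverse Einstein metric on $P_\eps$ for the vector field $\nabla\Phi(r)$.
\end{proposition}

\begin{proof}
It is a transverse metric for this field by Proposition~\ref{prop:transverse} and Lemma~\ref{lem:J}. For generic $r$ it is Einstein on $P_\eps^\circ$, by Lemmas~\ref{lem:separation} and \ref{lem:J}(iii) and Theorem~\ref{thm:KN}. By density it is Einstein on $P_\eps$. An arbitrary $r$ is a limit of generic parameters. On a small hypersurface transverse to $\nabla\Phi(r)$, the corresponding Einstein metrics converge smoothly to the Riemannian metric induced by $g$, which is therefore Einstein.
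\end{proof}

We shall also need the size of the volume. For a transverse metric on $P_0$, write $\vol_g=f\,|\iota_T\Omega|$ and put
\[
v(g)=\max_k|T_k|\cdot\int_{P_0}f\,\Omega.
\]
This number does not change when $T$ is rescaled. If $T=(a,b)$ generates a free circle action, then
\begin{equation}\label{eq:v}
v(g)=2\pi\max_k|T_k|\cdot\Vol(M_{a,b},g).
\end{equation}
Below, $\asymp$ denotes two-sided bounds with positive constants depending only on $m$ and $n$.

\begin{proposition}\label{prop:volume}
For $\eps=0$, the metrics of Proposition~\ref{prop:Einstein} satisfy $v(g)\asymp1$.
\end{proposition}

\begin{proof}
Order the $\alpha_i$ and the $\beta_j$ increasingly. Put $\delta_i=\beta_--\alpha_i$ and $\delta_{m+j}=\beta_j-\alpha_+$. Then $\delta_k\ge\delta$, with equality for $k=m,m+1$. We first show that
\begin{equation}\label{eq:Phi-size}
\Phi\asymp\frac{\beta_-\,\delta}{\prod_k\delta_k}.
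\end{equation}

For the upper bound take $\sigma=(\alpha_++\beta_-)/2$ in \eqref{eq:Phi}. On this line,
\[
\frac{|\tau|}{|\tau-\alpha_1|}\le\frac{\sigma}{\sigma-\alpha_1}\le\frac{2\beta_-}{\delta_1},
\qquad
|\tau-\alpha_m|\,|\beta_1-\tau|=\frac{\delta^2}4+(\Im\tau)^2,
\]
and $|\tau-\gamma_k|\ge\delta_k/2$ for the remaining indices. Integration gives the upper bound.

For the lower bound use \eqref{eq:average}, and recall that $u$ is uniformly distributed on the product of the two simplices. Consider the region where $u_k\le\delta/((m+n)\delta_k)$ for all $k\ne m,m+1$. Its measure is $\asymp\delta^{m+n}/\prod\delta_k$. On it, $\bar\beta-\bar\alpha\le2\delta$ and $\bar\beta\ge\beta_-$. This proves \eqref{eq:Phi-size}.

Adjoining $0$ to the $\alpha_i$, or repeating one of the $\gamma_k$, changes neither $\alpha_+$ nor $\beta_-$. Applying \eqref{eq:Phi-size} to these longer lists, as in the proof of Lemma~\ref{lem:J}, gives
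\[
J(0)\asymp\frac1{\beta_-},\qquad |J(\gamma_k)|\asymp\frac1{\delta_k},\qquad
\max_k|T_k|\asymp\max_k\frac{\sqrt{\gamma_k}}{\delta_k}=\frac{\sqrt{\beta_-}}{\delta}.
\]

By interlacing, $\cR\le\prod_{i<m,\,j>1}(\beta_j-\alpha_i)$, with equality when $|z_m|=|w_1|=1$. Moreover $\cR$ is a positive polynomial function of $u$ of degree at most $N$. All norms on the space of such polynomials are equivalent, so the average of $\cR$ is comparable to its maximum. Hence
\[
\frac{\langle\cR\rangle}{\prod_{i,j}(\beta_j-\alpha_i)}\asymp\frac{\delta}{\prod_k\delta_k}.
\]
Inserting these estimates in \eqref{eq:density} gives $v(g)\asymp1$.
\end{proof}

\section{Prescribing the weights and the proof of the main theorem}\label{sec:main}

In the next two propositions the weights are real numbers. Conjugating a coordinate changes the sign of its weight, so we may choose the signs as we please.

\subsection{Unbalanced weights}

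\begin{proposition}\label{prop:unbalanced}
Let $a\in\R^m$ and $b\in\R^n$, with $a_1=0$ if $\eps=1$. Suppose that all $b_j\ne0$ and that
\[
\sum_i|a_i|<\sum_j|b_j|.
\]
Then, up to conjugation of coordinates, one of the metrics of Proposition~\ref{prop:Einstein} is a transverse Einstein metric on $P_\eps$ for $(a,b)$. If the weights on one odd-dimensional factor are all equal, the metric can be chosen invariant under the unitary group of that factor.
\end{proposition}

\begin{proof}
We may assume that $a_i\ge0$ and $b_j>0$, and it is enough to find $r\in\cP_\eps$ with $\nabla\Phi(r)=(a,-b)$. Such an $r$ is a critical point of
\[
G(x,y)=\Phi(x,y)+b\cdot y-a\cdot x.
\]
Put $\kappa=\sum a_i/\sum b_j<1$. On $\cP_\eps$ we have
\[
a\cdot x\le\Bigl(\sum_i a_i\Bigr)\min_jy_j\le\kappa\,b\cdot y,
\qquad\text{so}\qquad G\ge\Phi+(1-\kappa)\,b\cdot y.
\]
Since $\Phi>0$ and $|x_i|<y_j$, the sublevel sets of $G$ are bounded, and $\Phi$ is bounded on them. By Lemma~\ref{lem:positive} they stay away from the boundary $\delta=0$. They are therefore compact, and $G$ attains a minimum.

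If the weights on one factor are equal, then $G$ is invariant under permutations of the corresponding parameters. Minimize $G$ on the fixed set of these permutations. At the minimum, $\nabla G$ is both tangent and orthogonal to the fixed set, so it vanishes. The corresponding tensor \eqref{eq:metric} has the required symmetry.
\end{proof}

\begin{remark}
For $\eps=1$, $m=n=2$ and $r=(0,x,y,y)$, one finds
\[
\Phi=\frac{x^2+y^2}{2y(y^2-x^2)^2}.
\]
With $a=(0,1)$ and $b=(1,1)$, the critical point equations say that $\nu=x/y$ satisfies
$\nu^4+4\nu^3-6\nu^2+12\nu-3=0$. This is the quartic that determines Page's metric \cite{Page}.
\end{remark}

\subsection{Balanced weights}

Balanced weights are reached by sending all the parameters to infinity together. This is a global form of the supersymmetric limit used in \cite{CLPP,CLP}.

\begin{proposition}\label{prop:balanced}
Suppose that all the real weights $a_i,b_j$ are nonzero and that $\sum|a_i|=\sum|b_j|$. Then $P_0$ carries a $T^{m+n}$-invariant transverse Einstein metric $g$ for $(a,b)$, with $v(g)\asymp1$. The induced metrics on the leaf spaces are Sasakian, for a contact form defined globally on $P_0$. If the weights on one factor are all equal, $g$ can be chosen invariant under the unitary group of that factor.
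\end{proposition}

\begin{proof}
Let $\gamma=(\alpha,\beta)$ be any real vector with $\alpha_+<\beta_-$. Let $\Psi$ and $J^0$ be given by \eqref{eq:Phi} and \eqref{eq:J} with $s=0$. The proof of Lemma~\ref{lem:positive}, with \eqref{eq:line} for $c=m$, gives
\begin{equation}\label{eq:Psi}
\Psi=\frac{\Gamma(m+n-1)}{\Gamma(m)\Gamma(n)}\bigl\langle(\bar\beta-\bar\alpha)^{1-m-n}\bigr\rangle.
\end{equation}
As before, $J^0>0$ on $[\alpha_-,\alpha_+]$ and $J^0<0$ on $[\beta_-,\beta_+]$. Also $J^0(\gamma_k)=\partial\log\Psi/\partial\gamma_k$. Define $h_k,\ell_k,W,p,F$ from $\gamma$ and $J^0$ as in Section~\ref{sec:transverse}.

For large $\lambda$, let $g_\lambda$ be the metric of Proposition~\ref{prop:Einstein} with parameters $r_k=\sqrt{\gamma_k+\lambda}$, and mark its ingredients with the subscript $\lambda$. The substitution $\tau\mapsto\tau+\lambda$ shows that, as $\lambda\to\infty$,
\[
\Phi_\lambda/\lambda\to\Psi,\qquad J_\lambda(t+\lambda)\to J^0(t),\qquad
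\lambda J_\lambda(0)=\lambda\Psi/\Phi_\lambda\to1,
\]
the second limit being locally uniform in $t$. Put
\[
\eta=\sum_k\ell_k\,d\phi_k,\qquad \Theta^0(t)=\sum_k\frac{\ell_k\,d\phi_k}{t-\gamma_k}.
\]
Then, in the $C^\infty$ topology on $P_0$,
\[
\lambda^{-1/2}\Theta_\lambda(t+\lambda)\to\Theta^0(t),\qquad
\lambda^{1/2}\Theta_\lambda(0)\to-\eta,\qquad \lambda W_\lambda(0)\to-1.
\]
Separate the residue at the origin from the rest of the integral in \eqref{eq:metric}. We conclude that $g_\lambda$ converges smoothly to
\begin{equation}\label{eq:SE}
g=\eta^2+\sum_k\bigl|d(\sqrt{h_k}\,\zeta_k)\bigr|^2
-\frac1{2\pi i}\oint\frac{\frac14(dW(t))^2+\Theta^0(t)^2}{W(t)}\,dt,
\end{equation}
where the contour runs closely around $[\alpha_-,\alpha_+]\cup[\beta_-,\beta_+]$.

The vector fields $\lambda^{-1/2}T_\lambda$ converge to $\nabla_\gamma\log\Psi$. Since $\lambda J_\lambda(0)\to1$, the densities \eqref{eq:density} have a nowhere vanishing limit. Thus \eqref{eq:SE} is a transverse metric for $\nabla_\gamma\Psi$. By continuity it is Einstein and satisfies $v(g)\asymp1$.

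To see that it is Sasakian, first let the $\gamma_k$ be distinct. On $P_0^\circ$, the residue computation of Lemma~\ref{lem:separation} gives
\[
g-\eta^2=-\sum_{\mu=1}^N\left(\frac{p'(\xi_\mu)}{4F(\xi_\mu)}\,d\xi_\mu^2+\frac{F(\xi_\mu)}{p'(\xi_\mu)}\,\vartheta_\mu^2\right).
\]
Here $\eta$ and $\vartheta_\mu$ are the values of the linear map $f\mapsto\sum_kf(\gamma_k)\,d\phi_k/F'(\gamma_k)$ on the polynomials $p$ and $p/(t-\xi_\mu)$. The right side is an orthotoric K\"ahler metric \cite[Proposition~11]{ACG}. Its K\"ahler form is $-\frac12\sum d\xi_\mu\wedge\vartheta_\mu=\frac12d\eta$. So $(g,\eta)$ is Sasakian on the local leaf spaces. The Sasakian equations pass to $C^\infty$ limits, and hence hold at all points and for all $\gamma$.

It remains to prescribe the weights. Assume that they are positive, with $\sum a_i=\sum b_j=c$, and consider
\[
G^0=\Psi+b\cdot\beta-a\cdot\alpha=\Psi+\frac1c\sum_{i,j}a_ib_j(\beta_j-\alpha_i).
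\]
This function is unchanged when the same constant is added to all the $\gamma_k$. Modulo these translations its sublevel sets are bounded. By \eqref{eq:Psi} and the argument of Lemma~\ref{lem:positive}, they stay away from $\delta=0$. Hence $G^0$ has a minimum, and there $\nabla_\gamma\Psi=(a,-b)$. The assertion about symmetry follows as in Proposition~\ref{prop:unbalanced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After interchanging the two spheres if necessary, we have $\sum|a_i|\le\sum|b_j|$. Proposition~\ref{prop:unbalanced} or Proposition~\ref{prop:balanced} gives a $T^{m+n}$-invariant transverse Einstein metric for $(a,b)$. It descends to $M_{a,b}$. Part (i) follows from \eqref{eq:v} and Propositions~\ref{prop:volume} and \ref{prop:balanced}. Part (iii) is contained in Proposition~\ref{prop:balanced}.

For (ii), let $H\supset\T$ be the identity component of the isometry group, and write $(a,b)=(c_1,\dots,c_{m+n})$. The torus $\T$ has rank $N+1$ and exactly $mn$ one-dimensional orbits. A torus in $H$ containing $\T$ preserves each of these orbits. Its isotropy group at a point of such an orbit has codimension one and acts faithfully on the normal space $\R^{2N}$. So this torus has rank at most $N+1$, and $\T$ is a maximal torus of $H$.

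The codimension-two components of the fixed sets of circles in $\T$ are the submanifolds $D_k=\{\zeta_k=0\}$. The normalizer of $\T$ in $H$ permutes them. The class Poincar\'e dual to $D_k$ is $\pm c_k$ times a generator of $H^2(M_{a,b};\Z)$, so the normalizer preserves each $D_k$. An element of the Weyl group therefore sends the class of each $\partial_{\phi_k}$ in $\operatorname{Lie}\T$ to plus or minus itself. The only linear relation among these classes is $\sum c_k\partial_{\phi_k}=0$, and no $c_k$ vanishes. Hence all the signs agree. The Weyl group thus lies in $\{\pm1\}$ and contains no reflection, so $H=\T$.
\end{proof}

\section{Sphere bundles over K\"ahler--Einstein manifolds}\label{sec:bundles}

When the weights on one sphere are equal, the corresponding projective space can be replaced by any K\"ahler--Einstein manifold with the same dimension and Einstein constant. For the local metrics, such factors were introduced by Houri, Oota and Yasui \cite{HOY}. We give a short direct argument that applies globally.

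\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Let $d=\dim_\C X$. Normalize the metric of $X$ and the Fubini--Study metric of $\CP^d$ to have Einstein constant $2(d+1)$. Let $S$ be the unit sphere of $\C^l\oplus\R^k$, and let $Y$ be the rotation field on $S$ with weights $q_1,\dots,q_l$. On $S^{2d+1}\times S$ consider the vector field $T$ which has all weights $I/(d+1)$ on the first factor and equals $Y$ on the second. The weights on $S^{2d+1}$ add up to $I$.

In case (i) no weight vanishes, so Proposition~\ref{prop:unbalanced} or Proposition~\ref{prop:balanced} applies to one of the two orderings of the factors. In case (ii), Proposition~\ref{prop:unbalanced} applies with $S$ taken as the first factor and $\eps\equiv k\pmod2$. In both cases we obtain a $U(d+1)$-invariant transverse Einstein metric $g$ for $T$.

Let $\vartheta$ be the multiple of the Hopf connection form on $S^{2d+1}$ with $\vartheta(T)=1$. Then $d\vartheta=\rho_{\FS}/I$, where $\rho$ denotes the Ricci form. The isotropy group $U(d)$ acts irreducibly and nontrivially on the horizontal space of the Hopf fibration. It acts trivially on the remaining directions of $S^{2d+1}\times S$. Since $g(T,\cdot)=0$, it follows that
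\begin{equation}\label{eq:bundle}
g=f\,g_{\FS}+g_S(\Xi\,\cdot,\Xi\,\cdot),\qquad \Xi(v',v'')=v''-\vartheta(v')Y.
\end{equation}
Here $f$ is a positive function on $S$ and $g_S$ is a metric on $S$, and both are $Y$-invariant.

Since $[\rho_X]=2\pi I\,c_1(L)$, the unit circle bundle $Q$ of $L$ or of $L^{-1}$ has a connection form $\vartheta_X$ with $d\vartheta_X=\rho_X/I$. Replace $g_{\FS}$ and $\vartheta$ in \eqref{eq:bundle} by $g_X$ and $\vartheta_X$. The resulting tensor on $Q\times S$ descends to a Riemannian metric $g'$ on $(Q\times S)/S^1\cong S(E)$. The signs of the exponents do not matter here, because $L^q$ and $L^{-q}$ are isomorphic as real bundles.

We compare the $2$-jets of $g'$ and $g$. Choose K\"ahler normal coordinates $\mathbf z$ centered at an arbitrary point of $X$, and likewise on $\CP^d$. Then
\[
g_X-g_{\FS}=O(|\mathbf z|^2),\qquad \rho_X-\rho_{\FS}=O(|\mathbf z|^2),
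\]
the second estimate following from the first and the Einstein condition. In the radial gauge, both connection forms vanish at the origin and differ by $O(|\mathbf z|^3)$. So, as metrics on the product of a ball with $S$,
\[
\chi:=g'-g=f\,(g_X-g_{\FS})+O(|\mathbf z|^3).
\]
At a point with $\mathbf z=0$ the two metrics have the same $1$-jet, and therefore
\[
\Ric(g')_{ij}-\Ric(g)_{ij}
=\tfrac12g^{\mu\nu}\bigl(\partial_\mu\partial_i\chi_{j\nu}+\partial_\mu\partial_j\chi_{i\nu}
-\partial_\mu\partial_\nu\chi_{ij}-\partial_i\partial_j\chi_{\mu\nu}\bigr).
\]
Only terms with all four indices in the ball can be nonzero. For such indices, $g^{\mu\nu}$ is $f^{-1}$ times the inverse of $g_{\FS}$. The factors $f$ cancel, and the right side is $\Ric(g_X)-\Ric(g_{\FS})$ at the origin, which is zero. Hence $g'$ is Einstein with the same constant as $g$.
\end{proof}

\section{Moduli spaces and homotopy types}\label{sec:moduli}

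Write $\mathbf1=(1,\dots,1)$. The topological input for Theorem~\ref{thm:moduli} is a periodicity statement. For the homogeneous quotients of $S^3\times S^5$ it is a consequence of the classification in \cite{KS}.

\begin{lemma}\label{lem:periodic}
Let $m=2$ and $a_1a_2\ne0$, and suppose that \eqref{eq:action} is free. There is an integer $\kappa>0$ such that, for every integer $j\ge0$, the action with weights $(a,b+j\kappa\mathbf1)$ is free and its orbit manifold is diffeomorphic to $M_{a,b}$.
\end{lemma}

\begin{proof}
We may assume that $a_1,a_2>0$. Let $d$ be their greatest common divisor and $e$ their least common multiple. For every integer $k$ the weights $(a,b+ke\mathbf1)$ define a free action. Denote its orbit manifold by $M_k$.

The function $\varphi=z_1^{e/a_1}-z_2^{e/a_2}$ on $S^3$ has weight $e$. It vanishes transversally along a single orbit, whose isotropy group $\Z/d$ acts trivially on $S^3$. The part of $M_k$ lying over an invariant tubular neighborhood of this orbit is $D^2\times\Lambda$. Here $\Lambda=S^{2n-1}/(\Z/d)$ is a lens space that does not depend on $k$. Away from the orbit, the map
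\[
(z,w)\longmapsto\bigl(z,(\varphi(z)/|\varphi(z)|)^kw\bigr)
\]
intertwines the actions defining $M_0$ and $M_k$.

Let $E_k\to D^2$ be the $\Lambda$-bundle, trivialized over $\partial D^2$, whose clutching loop is $k$ times the Hopf rotation of $\Lambda$. With a suitable orientation of $D^2$, we have shown that $M_k$ is obtained from $M_0$ by replacing $D^2\times\Lambda$ by $E_k$. Inserting $E_k$ and $E_{k'}$ over disjoint subdisks has the same effect as inserting $E_{k+k'}$.

All the groups $H^i(\Lambda;\pi_{i+1}\Lambda)$ are finite. By obstruction theory, so is $\pi_1(\operatorname{Map}(\Lambda,\Lambda),\mathrm{id})$. Thus for some $k_0>0$ there is a homotopy equivalence
\[
h:E_{k_0}\longrightarrow D^2\times\Lambda
\]
which restricts to the given trivialization on the boundary. Its normal invariant lies in $[(D^2\times\Lambda)/\partial,G/O]$. This group is finite, because $H^{4i}(D^2\times\Lambda,\partial;\mathbb Q)=0$ for all $i$. Placing copies of $h$ over disjoint subdisks adds their normal invariants. After replacing $k_0$ by a multiple, we may therefore assume that there is a normal cobordism $Z$, relative to the boundary, from $h$ to the identity.

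Insert $j$ disjoint copies of $Z$ into $M_0\times[0,1]$. The result is a normal cobordism from a homotopy equivalence $M_{jk_0}\to M_0$ to the identity. Its surgery obstruction is $j\omega\in L_{2n+2}(\Z)$, where $\omega$ is the image of the obstruction of $Z$ \cite{Wall}. The manifold $M_0$ is simply connected and has dimension $2n+1\ge5$. So $L_{2n+2}(\Z)$ acts on its smooth structure set by connected sum with elements of the finite group $bP_{2n+2}$ \cite{KM,Wall}. Hence $M_{jk_0}\cong M_0$ whenever $j$ is divisible by $|bP_{2n+2}|$. We can take $\kappa=ek_0|bP_{2n+2}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
For large $j$, none of the weights $(a,b+j\kappa\mathbf1)$ is zero. By Theorem~\ref{thm:main} and Lemma~\ref{lem:periodic}, the fixed manifold $M_{a,b}$ carries metrics $g_j$ with $\Ric(g_j)=(D-1)g_j$ and $\Vol(g_j)=O(1/j)$. After rescaling to volume one, the Einstein constant of $g_j$ is $(D-1)\Vol(g_j)^{2/D}$, which tends to zero. The Einstein constant is locally constant on the moduli space of unit-volume Einstein metrics \cite[12.52]{Besse}. So these metrics lie in infinitely many components.
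\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homotopy}]
We use two results of Shen and Su \cite[Sections 2 and 9]{SS}. Let $L$ be the Hopf line bundle over $\CP^{n-1}$. First, two orbit manifolds are homotopy equivalent if the underlying real bundles of $\bigoplus L^{a_i}\oplus\bigoplus L^{b_j}$ have the same class in the finite group $\widetilde J(\CP^{n-1})$. Second, if $x$ generates $H^2(M_{a,b};\Z)$, then $x^2$ has infinite order and
\[
p_1(M_{a,b})=\Bigl(\sum a_i^2+\sum b_j^2\Bigr)x^2.
\]

A free action cannot have zero weights on both factors, so we may assume that all $a_i\ne0$. In $K(\CP^{n-1})$ we have $L^c=\sum_{i<n}\binom ci(L-1)^i$. Hence the class of $L^c$ in $\widetilde J(\CP^{n-1})$ is a periodic function of $c$. Let $\kappa>0$ be a period divisible by $a_1\cdots a_n$. The weights $(a,b+j\kappa\mathbf1)$ then define free actions whose orbit manifolds are homotopy equivalent to $M_{a,b}$. For large $j$ these manifolds are Einstein by Theorem~\ref{thm:main}, and their coefficients of $p_1$ are strictly increasing. By the topological invariance of rational Pontryagin classes, they are pairwise non-homeomorphic.
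\end{proof}

\end{document}
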